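\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bydef}{\stackrel{\mathrm{def}}{=}}

\title{A short proof of the Newton-Kantorovich theorems\\ for symmetric localized solutions}
\author{Claude}
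\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanco and Cadiot showed how to validate a localized solution of a semilinear PDE on $\R^m$, together with its invariance under a finite group $\cG$, from a computation which only respects a subgroup $\cH$. Their main result consists of three Newton-Kantorovich theorems, according to whether $\cH=\cG$, $\cH$ isolates the solution, or $\cH$ does not. In this article, we obtain all three, with the same bounds and the same radius, from one short contraction argument. We append to the symmetric equation a decoupled linear equation for the non-symmetric modes, solve the resulting problem with the approximate inverse, and average the solution over $\cG$. The proof needs no estimate on the exact inverse, and unfolding parameters require no separate fixed point argument. For the planar Swift-Hohenberg PDE, we also shorten the estimate of the symmetrization error.
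\end{abstract}

\section{Introduction}

In this paper, we give a simple proof of the criterion of Blanco and Cadiot \cite{BC} for the existence, local uniqueness and symmetry of localized solutions to
\begin{equation}\label{eq:pde}
\bF(u)\bydef\bL u+\bG(u)=0,\qquad u:\R^m\to\R.
\end{equation}
Here $\bG(u)$ is a finite sum of products $(\bG_{i,1}u)\cdots(\bG_{i,i}u)$ with $i\ge2$, while $\bL$ and the $\bG_{i,p}$ are constant coefficient linear differential operators. The guiding example is the stationary Swift-Hohenberg equation (SH) on $\R^2$, for which
\begin{equation}\label{eq:sh}
\bL=(I_d+\Delta)^2+\mu,\qquad \bG(u)=\nu_1u^2+\nu_2u^3,\qquad \mu>0.
\end{equation}
Its localized patterns with the symmetry $D_j$ of the regular $j$-gon were studied in \cite{HBL,LSAC}, and we refer to \cite{BHL} for a survey.

In \cite{CLN1}, the authors validate solutions of \eqref{eq:pde} by building an approximate solution $u_0$ and an approximate inverse $\bA$ of $D\bF(u_0)$ from Fourier series on a cube, and by checking that $u\mapsto u-\bA\bF(u)$ is a contraction. This was applied to SH in \cite{CLN2}. Symmetries of the lattice can be imposed directly on the Fourier coefficients, as in \cite{BW}, but a rotation by $2\pi/5$ cannot. In general, $u_0$ and $\bA$ therefore respect only a subgroup $\cH$ of the desired symmetry group $\cG$.

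The authors of \cite{BC} overcome this by working around the group average $w_0=\bP u_0$. Their main result, Theorems 3.2 and 3.7 of \cite{BC} together with the classical case in Theorem 3.1, turns five computable bounds into a locally unique $\cG$-symmetric solution. (Numbering and numerical values refer to the arXiv version of \cite{BC}.) Since $\bA$ does not preserve the symmetry, they follow \cite{BBLV} and iterate with the exact inverse $D\bF(w_0)^{-1}$, to which every bound must be transferred. When $\cH$ leaves a translation free, they introduce an augmented system with an unfolding parameter. Four lemmas then provide a range space for this system, the vanishing of the parameter, and a partial commutation of the augmented inverse with rotations. The fixed point argument is then carried out a second time.

The closest later work that we know is \cite{XWX}, where the authors continue a branch of $D_6$ patterns by iterating $w\mapsto w-\bP\bA\bF(w)$. This also avoids the exact inverse. However, the residual has to be moved from $u_0$ to $w_0$ by a Taylor expansion, which adds a term linear in the distance from $u_0$ to $w_0$ (Lemma 2.4 of \cite{XWX}). The outcome is a different criterion from that of \cite{BC} (cf.\ Remark \ref{rem:projected}).

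Our approach is to leave $\bA$ alone, to allow non-symmetric iterates, and to change the equation. If $\bM$ is the linearization at $w_0$, bordered if necessary, we solve
\[
\Phi(z)\bydef\bF(w_0+\bP z)+(I_d-\bP)\big(\bF(u_0)+\bM z\big)=0
\]
in the space where the computation takes place. The average of this equation is $\bF(w_0+\bP z)=0$, so every zero of $\Phi$ yields a symmetric solution. The second term is chosen so that the hypotheses of \cite{BC} become the ordinary Newton-Kantorovich hypotheses for $\Phi$ and $\bA$. Hence no bound has to be transferred, either to another operator or to another point.

To our knowledge, the use of $\Phi$ is new. The five bounds, the bordered operator and the identity $\bP\partial_{x_2}w_0=0$ come from \cite{BC}. The contraction estimate is classical (cf.\ \cite{CM}), and the Fredholm argument for the injectivity of $\bA$ is that of \cite{CLN1}, also used in \cite{XWX}. Everything needed is proved below from textbook functional analysis. We do not repeat the interval computations by which \cite{BC} evaluates the bounds for specific patterns.

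\subsection{Notations and assumptions}

Functions are real valued, and $L^2=L^2(\R^m)$ has inner product $(\cdot,\cdot)_2$. Let $l$ and $\sigma_{i,p}$ be the symbols of $\bL$ and $\bG_{i,p}$ for the Fourier transform with kernel $e^{-2\pi ix\cdot\xi}$.

\begin{assumption}\label{ass:symbols}
The symbol $l$ has no real zero, $1/l\in L^\infty$, and $\sigma_{i,p}/l\in L^1\cap L^\infty$ for all $i,p$.
\end{assumption}

This is the setting of Assumptions 1 and 2 in \cite{BC}. The boundedness of the quotients is not listed there, but it is used in the underlying framework of \cite{CLN1}, and it is automatic for elliptic $\bL$.

Let $H^l\bydef\{u\in L^2:\bL u\in L^2\}$ with $\|u\|_l\bydef\|\bL u\|_2$, so that $\bL:H^l\to L^2$ is unitary. By Plancherel and Cauchy-Schwarz, each $\bG_{i,p}$ maps $H^l$ boundedly into $L^2\cap L^\infty$. Thus $\bF:H^l\to L^2$ is smooth. Moreover, $D\bG(u)\bL^{-1}$ is a finite sum of operators $f\mapsto a\,(b*f)$ with $a,b\in L^2$. These are Hilbert-Schmidt, so $D\bG(u):H^l\to L^2$ is compact.

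Let $\cG\subset O(m)$ be a finite group acting by $(gu)(x)=u(g^{-1}x)$, and let $\cH$ be any subgroup. A subscript, as in $H^l_\cG$ or $L^2_\cH$, denotes the closed subspace of invariant functions.

\begin{assumption}\label{ass:sym}
The operators $\bL$ and $\bG$ commute with every $g\in\cG$.
\end{assumption}

\begin{remark}
Assumption \ref{ass:sym} is clear for SH, and it is what the proofs in \cite{BC} use. Assumption 3 of \cite{BC} only states that $\bL$ and $\bG$ map $H^l_\cG$ into $L^2_\cG$, but this is equivalent. Indeed, let $\mathbb{D}$ be $\bL$ or $\bG$, let $u$ be a Schwartz function and let $x$ have trivial stabilizer. Cutting $u$ off near $x$ and summing over $\cG$ gives an invariant test function $v$ which equals $gu$ near $gx$ for each $g$. By locality, $\mathbb{D}(gu)(gx)=\mathbb{D}(v)(gx)=\mathbb{D}(v)(x)=\mathbb{D}(u)(x)$. Such $x$ are dense in $\R^m$, and such $u$ are dense in $H^l$.
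\end{remark}

Section \ref{sec:average} introduces $\bP$ and $\bM$. Section \ref{sec:main} proves the main theorem and reads off the three cases of \cite{BC}. Sections \ref{sec:bounds} and \ref{sec:patterns} concern SH and play no role in that proof.

\section{The group average}\label{sec:average}

The average $\bP\bydef\frac1{|\cG|}\sum_{g\in\cG}g$ commutes with $\bL$. It is the orthogonal projection of $L^2$ onto $L^2_\cG$ and of $H^l$ onto $H^l_\cG$. Given $u_0\in H^l_\cH$, we set as in \cite{BC}
\[
w_0\bydef\bP u_0,\qquad \tilde\bG(u_0)\bydef\bG(w_0)-\bP\bG(u_0).
\]
Since $\bL w_0=\bP\bL u_0$, we have
\begin{equation}\label{eq:Gtilde}
\tilde\bG(u_0)=\bF(w_0)-\bP\bF(u_0).
\end{equation}

We allow $k\ge0$ unfolding parameters. Let $X\bydef\R^k\times H^l_\cH$ and $Y\bydef\R^k\times L^2_\cH$, with their Hilbert product norms. We identify a function $v$ with $(0,v)$ and put $\bP(\beta,v)\bydef\bP v$. Then $\bP$ projects $X$ orthogonally onto $H^l_\cG$, and $Y$ onto $L^2_\cG$. Fix $\psi_1,\dots,\psi_k\in L^2_\cH$ with $\bP\psi_i=0$, and define $\bM:X\to Y$ by
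\begin{equation}\label{eq:M}
\bM(\beta,v)\bydef\Big(\big((\psi_i,\bL v)_2\big)_{i=1}^k,\ D\bF(w_0)v+\sum_{i=1}^k\beta_i\psi_i\Big).
\end{equation}
For $k=0$, this is just $D\bF(w_0):H^l_\cH\to L^2_\cH$.

\begin{lemma}\label{lem:commute}
We have $\bP\bM=\bM\bP=D\bF(w_0)\bP$.
\end{lemma}
\begin{proof}
Differentiating $\bF(gu)=g\bF(u)$ at $w_0=gw_0$ shows that $D\bF(w_0)$ commutes with each $g$, hence with $\bP$. The other terms vanish because $\bP\psi_i=0$ and $(\psi_i,\bL\bP v)_2=(\bP\psi_i,\bL v)_2=0$.
\end{proof}

\section{One argument for the three cases}\label{sec:main}

\subsection{Newton-Kantorovich approach}

We now state the main theorem. Below, $B_r(w_0)$ is the open ball of $H^l_\cG$ with center $w_0$ and radius $r$, and $\|\cdot\|_X$ also denotes the operator norm on $X$.

\begin{theorem}\label{th:main}
Let $\bA:Y\to X$ and $\bQ:X\to Y$ be bounded linear operators and let $r>0$. Suppose that the non-negative numbers $\cY_0,\cY_s,\cZ_1,\cZ_s$ and $\cZ_2=\cZ_2(r)$ satisfy
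\begin{equation}\label{eq:bounds}
\begin{gathered}
\|\bA\bF(u_0)\|_X\le\cY_0,\qquad \|\bA\tilde\bG(u_0)\|_X\le\cY_s,\\
\|I_d-\bA\bQ\|_X\le\cZ_1,\qquad \|\bA(\bQ-\bM)\|_X\le\cZ_s,\\
\|\bA(D\bF(h)-D\bF(w_0))v\|_X\le\cZ_2\|h-w_0\|_l\|v\|_l\quad\text{for } h\in B_r(w_0),\ v\in H^l_\cG.
\end{gathered}
\end{equation}
Put $\cY\bydef\cY_0+\cY_s$ and $\cZ\bydef\cZ_1+\cZ_s$. If
\begin{equation}\label{eq:radii}
\tfrac12\cZ_2r^2-(1-\cZ)r+\cY<0\qquad\text{and}\qquad\cZ+\cZ_2r<1,
\end{equation}
then $\bF$ has exactly one zero $\tilde w$ in $\overline{B_r(w_0)}\subset H^l_\cG$.
\end{theorem}

\begin{proof}
Since $\|I_d-\bA\bM\|_X\le\cZ<1$, the operator $\bA\bM$ is invertible and $\bM$ is injective. As $\bM$ is a compact perturbation of the isomorphism $(\beta,v)\mapsto(\beta,\bL v)$, it is bijective by the Fredholm alternative. Hence $\bA$ is injective.

Define $\Phi:X\to Y$ and $\bT:X\to X$ by
\[
\Phi(z)\bydef\bF(w_0+\bP z)+(I_d-\bP)\big(\bF(u_0)+\bM z\big),\qquad \bT(z)\bydef z-\bA\Phi(z).
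\]
By \eqref{eq:Gtilde} and Lemma \ref{lem:commute},
\[
\Phi(0)=\bF(u_0)+\tilde\bG(u_0),\qquad D\Phi(z)=\bM+\big(D\bF(w_0+\bP z)-D\bF(w_0)\big)\bP.
\]
Since $\|\bP\|_X\le1$, the bounds \eqref{eq:bounds} give
\begin{equation}\label{eq:DT}
\|\bT(0)\|_X\le\cY,\qquad \|D\bT(z)\|_X\le\cZ+\cZ_2\|z\|_X
\end{equation}
for $\|z\|_X<r$, and by continuity on the closed ball $\mathcal{B}\bydef\{z\in X:\|z\|_X\le r\}$. Integrating from $0$ to $z\in\mathcal B$, we get $\|\bT(z)\|_X\le\cY+\cZ r+\frac12\cZ_2r^2<r$. So $\bT$ maps $\mathcal B$ into itself, with Lipschitz constant $\cZ+\cZ_2r<1$. Its fixed point $\tilde z$ satisfies $\Phi(\tilde z)=0$, because $\bA$ is injective. Then $\tilde w\bydef w_0+\bP\tilde z$ lies in $\overline{B_r(w_0)}$, and
\[
\bF(\tilde w)=\bP\Phi(\tilde z)=0.
\]

Finally, $\Phi$ is injective on $\mathcal B$, since $\Phi(z)=\Phi(z')$ implies $\bT(z)-\bT(z')=z-z'$. For $v\in H^l_\cG$, Lemma \ref{lem:commute} gives $\Phi(v)=\bF(w_0+v)+(I_d-\bP)\bF(u_0)$. Therefore $\bF$ is injective on $\overline{B_r(w_0)}$.
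\end{proof}

\begin{remark}\label{rem:second}
As in Kantorovich's theorem (cf.\ \cite{CM}), the second inequality in \eqref{eq:radii} can be omitted. Let $p(t)=\frac12\cZ_2t^2-(1-\cZ)t+\cY$. Since $p(0)\ge0>p(r)$, there is a root $t_0\in[0,r)$, and $p(r)-p(t_0)<0$ reads
\[
\theta\bydef\cZ+\tfrac12\cZ_2(r+t_0)<1.
\]
In particular $\cZ+\cZ_2t_0<1$, so the existence proof works with radius $t_0$ and gives $\tilde v=\tilde w-w_0$ with $\|\tilde v\|_l\le t_0$. If $w_0+v$ is any zero in $\overline{B_r(w_0)}$, then $\Phi(v)=\Phi(\tilde v)$. Integrating \eqref{eq:DT} from $\tilde v$ to $v$ gives $\|v-\tilde v\|_l=\|\bT(v)-\bT(\tilde v)\|_X\le\theta\|v-\tilde v\|_l$, so $v=\tilde v$.
\end{remark}

\begin{remark}\label{rem:projected}
The residual of the projected iteration $w\mapsto w-\bP\bA\bF(w)$ is not bounded by $\cY_0+\cY_s$, even for linear problems. On $\R^2$, let $\bF=\bQ=I_d$, $\bP(a,b)=(a,0)$, $u_0=(1,1)$ and $\bA(a,b)=(a-\frac b2,b-\frac a2)$. Then one can take $\cZ_1=\frac12$, $\cY_0=1/\sqrt2$ and $\cY_s=0$, whereas $\|\bP\bA\bF(w_0)\|=1$. This is why we keep the term $(I_d-\bP)\bF(u_0)$ in $\Phi$.
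\end{remark}

\subsection{When \texorpdfstring{$\cH=\cG$ or $\cH$}{H = G or H} isolates the solution}

Take $k=0$ and $\bQ=D\bF(u_0)$, so that $\bQ-\bM=D\bG(u_0)-D\bG(w_0)$. Theorem \ref{th:main} is then Theorem 3.2 of \cite{BC}. If $\cH=\cG$, then $w_0=u_0$ and we may take $\cY_s=\cZ_s=0$, which gives Theorem 3.1 of \cite{BC}.

\subsection{When \texorpdfstring{$\cH$}{H} does not isolate the solution}

In the remaining case of \cite{BC}, $m=2$, $\cG=D_j$, and $\cH$ is generated by the reflection $x_1\mapsto-x_1$. With a scaling factor $\rho>0$ and $\psi\bydef\rho^{-1}\partial_{x_2}w_0\in L^2_\cH$, the result is phrased there in terms of
\[
\overline\bF(\beta,w)\bydef\big((\psi,\bL(w-w_0))_2,\ \bF(w)+\beta\psi\big).
\]
Take $k=1$ and $\psi_1=\psi$, and let $\bQ$ be \eqref{eq:M} with $w_0$ replaced by $u_0$, also in $\psi$. Then $D\overline\bF(0,w_0)=\bM$, and $D\overline\bF(\beta,h)-\bM$ has the single nonzero block $D\bF(h)-D\bF(w_0)$. Hence the hypotheses of Theorem 3.7 in \cite{BC} give \eqref{eq:bounds} and \eqref{eq:radii}. (The operator norms there are taken over the domain $X$ of $\bQ$, as in Lemmas 4.12 and 4.15 of \cite{BC}.) That theorem is therefore contained in the following corollary.

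\begin{corollary}\label{cor:unfold}
For every $j\ge2$, we have $\bP\psi=0$. If \eqref{eq:bounds} and \eqref{eq:radii} hold, then $\overline\bF$ has exactly one zero in the closed ball of $\R\times H^l_{D_j}$ with center $(0,w_0)$ and radius $r$. This zero is $(0,\tilde w)$, where $\bF(\tilde w)=0$.
\end{corollary}
\begin{proof}
For $a\in\R^2$, the chain rule gives $g\,\partial_aw_0=\partial_{ga}w_0$. The vector $\sum_gga$ is fixed by a nontrivial rotation, so it is zero. Thus $\bP\psi=0$ and Theorem \ref{th:main} applies. Now $\psi$ is orthogonal to $L^2_\cG$, and $\psi\ne0$ because $\bM$ is injective. So, for $w\in H^l_\cG$, we have $\overline\bF(\beta,w)=0$ if and only if $\bF(w)=0$ and $\beta=0$.
\end{proof}

This completes the proof of the main result of \cite{BC}.

\section{Computing the bound \texorpdfstring{$\cY_s$}{Ys}}\label{sec:bounds}

The projection $\bP$ also shortens the estimate of $\cY_s$ for SH, which is obtained in Appendix A.1 of \cite{BC} by expanding double and triple sums over rotations. Consider \eqref{eq:sh} with $\cG=D_j$, $j\ge2$, and suppose that $\cH$ contains a reflection. Let $R$ be the rotation by $2\pi/j$, let $\bL_0\bydef\Delta-I_d$ have symbol $l_0$, and put
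\[
e\bydef u_0-w_0,\qquad \phi(v)\bydef\|v-Rv\|_2,\qquad K\bydef|\nu_1|+3|\nu_2|\|u_0\|_\infty,\qquad c_j\bydef\frac1{2\sin(\pi/j)}.
\]

\begin{lemma}\label{lem:Ys}
Let $N\bydef\bF(u_0)-\bF(w_0)-D\bF(w_0)e$. Then
\[
\|\tilde\bG(u_0)\|_2\le\|N\|_2\le K\|e\|_2\|e\|_\infty,\qquad \|e\|_2\le c_j\phi(u_0),\qquad \|e\|_\infty\le c_j\|1/l_0\|_2\,\phi(\bL_0u_0).
\]
\end{lemma}
\begin{proof}
Since $\bP e=0$, \eqref{eq:Gtilde} gives $\tilde\bG(u_0)=-\bP N$. Moreover, $N=(\nu_1+\nu_2(u_0+2w_0))e^2$ and $\|w_0\|_\infty\le\|u_0\|_\infty$, which proves the first claim.

As $u_0$ is fixed by a reflection, $w_0=\frac1j\sum_{n=0}^{j-1}R^nu_0$, so $e$ is orthogonal to $\ker(I_d-R)$. The operator $R$ is unitary with $R^j=I_d$, so its eigenvalues other than $1$ are at distance at least $1/c_j$ from $1$. Hence $\|e\|_2\le c_j\|e-Re\|_2=c_j\phi(u_0)$. The same argument applies to $\bL_0u_0$, and $\|e\|_\infty\le\|1/l_0\|_2\|\bL_0e\|_2$ by Cauchy-Schwarz.
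\end{proof}

This implies Lemma 4.6 of \cite{BC}. In place of $Kc_j^2$, that lemma has the factor
\[
\tfrac12|\nu_1|m_2+|\nu_2|\|U_0\|_1(m_1^2+m_2),
\]
where $U_0$ is the sequence of Fourier coefficients of $u_0$ and $m_p$ is the mean of $|2c_j\sin(\pi n/j)|^p$ over $n$ modulo $j$. This factor is at least $Kc_j^2$, because $m_2=2c_j^2$, $m_1\ge c_j$ and $\|U_0\|_1\ge\|u_0\|_\infty$.

When $k=0$, one can often avoid computing $\cY_s$ altogether. Let $\kappa$ satisfy $\|v\|_\infty\le\kappa\|v\|_l$ on $H^l$. Since $\|e\|_2\le m_1\phi(u_0)$, the constant $\cZ_s$ in Lemma 4.10 of \cite{BC} satisfies
\begin{equation}\label{eq:Zs}
\cZ_s\ge2\kappa K\|\bA\|\,\|e\|_2.
\end{equation}

\begin{lemma}\label{lem:free}
Let $k=0$, and let $\cY_0,\cZ_1,\cZ_s$ satisfy their bounds in \eqref{eq:bounds}. If \eqref{eq:Zs} holds and $2\cZ_1+3\cZ_s<2$, then one may take
\[
\cY_s=\frac{\cZ_s\cY_0}{2-2\cZ_1-3\cZ_s}.
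\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Ys} and \eqref{eq:Zs}, both $\|\bA\tilde\bG(u_0)\|_l$ and $\|\bA N\|_l$ are at most $\frac12\cZ_s\|e\|_l$. Since $\cZ<1$, $\bM$ is bijective as in the proof of Theorem \ref{th:main}. Let $z\bydef e+\bM^{-1}\bF(w_0)$, so that $\bM z=\bF(u_0)-N$. Lemma \ref{lem:commute} gives $(I_d-\bP)z=e$, and therefore
\[
(1-\cZ)\|e\|_l\le(1-\cZ)\|z\|_l\le\|\bA\bM z\|_l\le\cY_0+\tfrac12\cZ_s\|e\|_l.
\]
Thus $\|e\|_l\le2\cY_0/(2-2\cZ_1-3\cZ_s)$, and the claim follows.
\end{proof}

\section{Consequences for dihedral localized patterns}\label{sec:patterns}

By Remark \ref{rem:second}, a pattern is validated as soon as $q\bydef\frac12\cZ_2r+\cZ+\cY/r<1$. We evaluate $q$ from the constants printed in Section 5 of \cite{BC}, taking for $\cZ_2$ the sum of its printed contributions.
\[
\begin{array}{c|ccccccc}
j&2&4&5&6&8&10&12\\\hline
10^5\,r&8&3.1&0.7&8&30&8&7\\
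q\text{ (rounded up)}&0.49&0.43&0.97&0.55&0.53&0.52&0.99
\end{array}
\]
Two entries need comment. For $j=8$, the printed value $\cY_s=2.2\times10^{-4}$ would give $q>1$. We use instead $\cY_s=1.31\times10^{-6}$, which Lemma \ref{lem:free} provides from $\cY_0=2.7\times10^{-5}$, $\cZ_1=0.17$ and $\cZ_s=0.07$. For $j=12$, the printed values give $\cZ+\cZ_2r>1$, so Remark \ref{rem:second} is needed.

Granted the computed bounds, Theorems 5.1--5.7 of \cite{BC} thus follow with their stated radii. We have not verified those bounds independently. In particular, for $j=5$, the constant $\kappa_\partial$ of Lemma 4.14 in \cite{BC}, which enters $\cZ_s$, should bound a supremum norm where an $L^2$ norm is written, and we have not checked which one the code uses. This has no bearing on Theorem \ref{th:main} or Corollary \ref{cor:unfold}.

\section{Conclusion}

The three theorems of Blanco and Cadiot are the ordinary Newton-Kantorovich argument for the map $\Phi$, followed by one average. The proof holds in any dimension, for any finite group $\cG\subset O(m)$ and any subgroup $\cH$, and with any number of bordering functions of zero average. In particular, it covers every dihedral group $D_j$, $j\ge2$, without distinction between prime and composite $j$. For three-dimensional patterns, what remains to be done is the numerical evaluation of \eqref{eq:bounds}.

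\end{document}
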